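\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\Large\bf Logarithmically Fine-Tuned Supersymmetric Standard Models\\
with Intermediate-Scale Supersymmetry Breaking}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct supersymmetric theories in which the sensitivity of the weak
scale grows as the logarithm of the squark mass rather than as its square.
They contain $N$ identical copies of a supersymmetric standard model with
Dirac gauginos. The copies communicate, and differ, only through soft
scalar masses, so they run independently at high energies. We find the
unique minimum of the Higgs potential, bound all sensitivities, and show
that radiative corrections distinguishing the copies contain no positive
power of the superparticle masses. The coupling between copies can be
arbitrarily weak, leaving the Higgs couplings arbitrarily close to their
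standard values. At leading order, with a $125$~GeV Higgs boson, the
tuning of mass parameters is $27\%$ for $2$~TeV squarks. It is $23\%$ for
$10$~TeV squarks if a larger singlet coupling is allowed. The price is that
$N$ grows as a power of the squark mass; it lies between $10^2$ and $10^5$
in our examples.
\end{abstract}

\section{Introduction}

Supersymmetry protects the weak scale from physics at very high energies,
but not from the superparticles themselves. The Higgs mass parameter
receives a correction proportional to the top squark mass squared,
$\tilde m^2$, which must be cancelled ever more precisely as the
experimental limits rise. We measure this by~\cite{BG}
\begin{equation}
 \Delta=\max_a|\Delta_a|,\qquad
 \Delta_a=\frac{\partial\ln v^2}{\partial\ln a},
\end{equation}
where $v=174$~GeV and $a$ runs over the squared mass parameters.
Sensitivities to dimensionless couplings will be given as well.

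Nomura, Poland and Tweedie~\cite{NPT} obtained $\Delta^{-1}\approx20\%$, in
a closely related measure, with supersymmetry broken at an intermediate
scale. Their best models combine Dirac gauginos~\cite{FNW} with a singlet
coupled to the Higgs doublets, and have squarks at $(500\sim700)$~GeV.
Rescaled to $2$~TeV squarks, the tuning is about $2\%$. Later work has
reduced the coefficient of $\tilde m^2$ in $\Delta$, either by shortening
the logarithm in the top squark loop~\cite{shortlog} or by using the twin
Higgs mechanism~\cite{CGH,susytwin}. The best complete models we know with
a high mediation scale are those of Badziak and Harigaya~\cite{BH}, which
reach the $10\%$ level for $2$~TeV squarks. In all these theories $\Delta$
still grows as $\tilde m^2$. The growth can be avoided by a numerical
coincidence among parameters~\cite{FMM} or by cosmological
selection~\cite{cosmo}. We use neither.

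Several earlier ideas are close to ours. Foot and Volkas~\cite{FV} extended
the twin Higgs to $N$ sectors. Hook~\cite{Hook} showed that a modulus
coupled to three or four copies of the standard model can make one Higgs
boson lighter by a factor of about ten. Towers of protecting symmetries were
proposed in Ref.~\cite{turtles}. Asadi, Craig and Li~\cite{ACL} built a
supersymmetric twin Higgs with two levels, in which soft masses induce
quartic couplings that break the twin symmetry. They also noted an obstacle
to adding levels: loops of such couplings bring back the mass scale at which
the Higgs sector is completed.

In this paper we construct theories in which
\begin{equation}
 \Delta\le C_1+C_2\ln\frac{\tilde m^2}{v^2},
\label{eq:main}
\end{equation}
with $C_{1,2}$ independent of $\tilde m$. The Higgsinos and the second Higgs
doublet become heavy together with the squarks. All dimensionless couplings
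are those of decoupled, identical copies, so the theory is perturbative
wherever one copy is. To our knowledge no earlier supersymmetric model has
these properties.

As in Ref.~\cite{NPT}, electroweak symmetry is broken when the holomorphic
Higgs mass $b$ exceeds a critical value $b_c$. Here $b$ is shifted by singlet
fields. When a large group of copies condenses, the singlets move so as to
hold the effective $b$ of a smaller group near $b_c$, whatever $b_c$ may be.
Repeating this gives a geometric suppression. Each step is referred to a
group of \emph{spectator} copies, which do not condense but have the same
heavy spectrum. Their loops cancel the corrections identified in
Ref.~\cite{ACL}.

Section~\ref{sec:model} defines the models and derives Eq.~(\ref{eq:main}).
Section~\ref{sec:points} gives sample points with light and with heavy
singlets. We conclude in section~\ref{sec:concl}.

\section{Models with Softly Coupled Copies}
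\label{sec:model}

We first work with the tree-level potential plus the top-stop loop. Other
radiative corrections are treated in section~\ref{subsec:rad}.

\subsection{Supersymmetry breaking and the Higgs sector of one copy}

Each copy has its own $SU(3)\times SU(2)\times U(1)$ gauge group, matter
fields and adjoint chiral fields $A_a$. A single $U(1)'$ with an
intermediate-scale $D$-term gives Dirac gaugino masses to all copies through
$\int\!d^2\theta\,(\zeta_a/M_*){\cal W}_a{\cal W}'A_a$. These generate finite,
flavor-universal sfermion masses. They also suppress the $D$-term quartic
couplings~\cite{FNW,NPT}, which we neglect.

In addition to the Yukawa couplings, including $yQUH_u$, the superpotential is
\begin{equation}
 W=\lambda SH_uH_d+MS\bar S+\mu(H_uR_u+H_dR_d).
\end{equation}
The singlets $S$ and $\bar S$ are those of the Dirac NMSSM~\cite{DNMSSM}. The
doublets $R_{u,d}$ give Higgsino masses that respect a $U(1)_R$
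symmetry~\cite{KPW}, under which $S$ and $R_{u,d}$ have charge $2$ while
$H_{u,d}$ and $\bar S$ are neutral. We take $M^2+m_S^2>0$ and $m_R^2\ge0$ at
low energies. All terms containing $S$ or $R_{u,d}$ are then nonnegative, and
these fields vanish.

Writing $n=H_uH_d$, the remaining potential of one copy is
\begin{equation}
 m_u^2|H_u|^2+m_d^2|H_d|^2-(b\,n+{\rm h.c.})+U(|H_u|^2)
 +|\lambda n+M\bar S|^2 ,
\label{eq:V1}
\end{equation}
where
\begin{equation}
 m_d^2=\mu^2+m_{\tilde l}^2,\qquad m_u^2=m_d^2-\delta,\qquad
 \delta=\frac{3y^2}{8\pi^2}\,\tilde m^2L .
\end{equation}
Here $m_{\tilde l}$ is the left-handed slepton mass, and $L$ is a logarithm
cut off by the gluino mass. The parameter $b$ arises from
${\cal W}'{\cal W}'H_uH_d/M_*^2$. We take $m_u^2>0$ and define
\begin{equation}
 b_c=m_um_d,\qquad \tan\beta=\frac{m_d}{m_u},\qquad
 m_A^2=m_u^2+m_d^2,\qquad \gamma=\frac{3y^2\tilde m^2}{8\pi^2m_u^2}.
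\end{equation}
The function $U(u)$ is the one-loop top-stop potential without its linear
term, which is already in $\delta$. Its derivative is
\begin{equation}
 U'(u)=\gamma m_u^2f(t),\qquad f(t)=(1+t)\ln(1+t)-t\ln t,\qquad
 t=\frac{y^2u}{\tilde m^2}.
\end{equation}
Since $f(0)=0$ and $f'(t)=\ln(1+1/t)$, $f$ is increasing and concave, and
$0<tf'/f<1$.

\subsection{Breaking of the permutation symmetry}

Take $N$ copies related by permutations, with our own labeled $i=1$. Choose
integers $1=N_0,N_1,\dots,N_K=N$ with $N_k\ge4N_{k-1}$, and define
\begin{align}
 {\cal A}_k&=\{1,\dots,N_k\}, &&0\le k\le K,\nonumber\\
 {\cal B}_k&=\{N_k+1,\dots,2N_k\}, &&0\le k<K,\\
 {\cal C}_k&=\{2N_{k-1}+1,\dots,N_k\}, &&1\le k\le K,\nonumber
\end{align}
and ${\cal C}_0=\{1\}$. The copies in ${\cal B}_k$ are the spectators. Those
in ${\cal C}_k$ will condense, and their number is $c_k\ge N_k/2$.

For $k<K$ let $e_k$ be the vector equal to $1/\sqrt{2N_k}$ on ${\cal A}_k$,
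to $-1/\sqrt{2N_k}$ on ${\cal B}_k$, and to zero elsewhere. Let
$e_K=(1,\dots,1)/\sqrt N$. These vectors are orthonormal. The only terms that
connect or distinguish the copies are
\begin{equation}
 V_{\rm br}=\sum_{k=0}^{K}\bar m_k^2\,|e_k\cdot\bar S|^2
 +\sum_{k=0}^{K-1}\hat m_k^2\sum_{i\in{\cal B}_k}
 \left(|H_{u,i}|^2+|H_{d,i}|^2\right).
\label{eq:Vbr}
\end{equation}
The direction of each spurion $e_k$ is fixed by a symmetry. Up to
normalization, it is the only vector that is invariant under permutations
within ${\cal A}_k$ and within ${\cal B}_k$ and odd under exchange of the two
sets.

Omitting other soft terms for $\bar S$ is technically natural, because
$\bar S$ is a free field with a shift symmetry when $M$ and $\bar m_k$
vanish. In supergravity this assumes that $\bar S$ is otherwise sequestered
from supersymmetry breaking. We also assume that there is no kinetic mixing
among the $U(1)$ factors, and we neglect $R$ breaking by the gravitino mass.

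Minimizing over $\bar S$ replaces the last term of Eq.~(\ref{eq:V1}), summed
over copies, and the first term of Eq.~(\ref{eq:Vbr}) by
\begin{equation}
 \lambda^2\sum_{k=0}^Kz_k\,|e_k\cdot n|^2,\qquad
 z_k=\frac{\bar m_k^2}{M^2+\bar m_k^2}.
\label{eq:quartic}
\end{equation}
Only the ratios $\bar m_k/M$ appear. The Higgs expectation values are
therefore unchanged when $M$ and $\bar m_k$ are scaled toward zero, although
the copies then cease to interact at any fixed energy.

\subsection{Electroweak symmetry breaking}

At fixed $|n|$, the potential of a copy is lowest when the doublets are
aligned in the neutral direction. Define
\begin{equation}
 \Phi(n)=\min_{u>0}\left[m_u^2u+m_d^2\frac{n^2}{u}+U(u)\right],\qquad n>0,
\end{equation}
with $\Phi(0)=0$. The minimum obeys $m_u^2+U'=m_d^2n^2/u^2$, and
$\Phi'=2m_d^2n/u$. Thus $\Phi'(n)=2[b_c+p(n)]$, where $p(n)$ is given
parametrically by
\begin{equation}
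 p=b_c\,q,\qquad (1+q)^2=1+\gamma f(t),\qquad
 n=\frac{(1+q)\,t\,\tilde m^2}{y^2\tan\beta}.
\label{eq:p}
\end{equation}
The function $p$ increases from zero to infinity. Because $d\ln q/d\ln t\le1$
and $d\ln n/d\ln t\ge1$, it satisfies
\begin{equation}
 0<\epsilon(n)\equiv\frac{d\ln p}{d\ln n}\le1 .
\label{eq:eps}
\end{equation}

The full potential is now
\begin{equation}
 V=\sum_i\left[\Phi_i(|n_i|)-2b\,{\rm Re}\,n_i\right]
 +\lambda^2\sum_kz_k|e_k\cdot n|^2,
\end{equation}
where for spectators $\Phi_i$ has $m_{u,d}^2$ increased by $\hat m_k^2$. Each
$\Phi_i$ is increasing and strictly convex, so $V$ is strictly convex in the
complex variables $n_i$. Any solution of the minimization conditions is
therefore the unique vacuum.

We look for a solution with vanishing $n$ on all ${\cal B}_k$ and a common
positive value on each ${\cal C}_k$. From now on $n_k$ denotes that value, so
that $n_0$ belongs to our copy. Define
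\begin{equation}
 X_k=\sum_{j\le k}c_jn_j,\qquad w_k=\frac{z_k}{2N_k}\quad(k<K),\qquad
 w_K=\frac{z_K}{N}.
\end{equation}
Copy $i$ feels the effective parameter
\begin{equation}
 b_i=b-\lambda^2\sum_lz_l\,e_{l,i}\,(e_l\cdot n).
\label{eq:bi}
\end{equation}
For $i\in{\cal C}_k$ this is $b-\lambda^2\sum_{l\ge k}w_lX_l$, and
stationarity sets it equal to $b_c+p_k$, with $p_k=p(n_k)$. Subtracting
successive equations gives
\begin{equation}
 \boxed{\;p_{k+1}=p_k+\lambda^2w_kX_k\quad(0\le k\le K),\qquad
 p_{K+1}\equiv b-b_c .\;}
\label{eq:rec}
\end{equation}
Every term is positive. The recursion makes $p_{K+1}$ a continuous function
of $n_0$ that increases from zero to infinity, so there is one solution for
each $b>b_c$.

For $i\in{\cal B}_k$, Eq.~(\ref{eq:bi}) gives $b_i=b_c+2p_{k+1}-p_k$. A
spectator stays at the origin if
$b_i\le[(m_u^2+\hat m_k^2)(m_d^2+\hat m_k^2)]^{1/2}$. The right-hand side is
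at least $b_c+\hat m_k^2$, so it suffices that
\begin{equation}
 \hat m_k^2\ge2p_{k+1}.
\label{eq:spec}
\end{equation}
With this inequality, Eq.~(\ref{eq:rec}) describes the global minimum.

\subsection{A bound on the fine-tuning}

We first count the levels that are needed. Let $\bar n\simeq v^2\sin2\beta/2$
be the observed value of $n_0$, and put $\chi=p(\bar n)/\bar n$. Take $z_k=z$
for $k\ge1$. If $n_0\ge\bar n$, then all $n_k\ge\bar n$, and
Eq.~(\ref{eq:eps}) implies $n_k\ge p_k/\chi$. Since $w_kc_k\ge z/4$,
Eq.~(\ref{eq:rec}) gives
\begin{equation}
 b-b_c\ge g^K p(\bar n),\qquad g=1+\frac{z\lambda^2}{4\chi}.
\label{eq:g}
\end{equation}
Now fix $b/b_c$ at any generic value above one, take $z$ close to one, and let
\begin{equation}
 K=\left\lfloor\frac{\ln[(b-b_c)/p(\bar n)]}{\ln g}\right\rfloor+1 .
\label{eq:K}
\end{equation}
This violates Eq.~(\ref{eq:g}), so $n_0<\bar n$. As $z\to0$ the suppression
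disappears and $n_0$ rises to the supersymmetry breaking scale. By continuity,
some intermediate $z$ gives $v=174$~GeV.

The top-stop contribution to the Higgs boson mass squared is
$\epsilon_0\chi v^2\sin^22\beta$, where $\epsilon_0=\epsilon(\bar n)$ exceeds
$0.8$ for $\tilde m\ge2$~TeV. Requiring that it not exceed $m_h^2$ gives
\begin{equation}
 g\ge1+\frac{z\,\epsilon_0\lambda^2v^2\sin^22\beta}{4m_h^2}.
\end{equation}
For $\lambda=0.7$, $\tan\beta=\sqrt2$ and $z\simeq1$, this is $g>1.16$,
independently of $\tilde m$. Hence $K=O(\ln(\tilde m^2/v^2))$ for all squark
masses compatible with $m_h=125$~GeV.

We next bound the sensitivity to any parameter $a$, dimensionful or not. Let
$\ell$ be an upper bound on both $|\partial\ln(\lambda^2w_k)/\partial\ln a|$
and $|\partial\ln p/\partial\ln a|$ at fixed $n$. Differentiating
Eq.~(\ref{eq:p}) at fixed $n$ gives
\begin{equation}
 |d\ln p|\le|d\ln b_c|+|d\ln\gamma|+|d\ln(y^2\tan\beta/\tilde m^2)| .
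\end{equation}
Thus $\ell$ depends on ratios of the heavy masses, but not on $n$ or on their
overall scale.

Regard $p_k$ and $n_k$ as functions of $n_0$ and $a$ through
Eq.~(\ref{eq:rec}). Write $D=\partial/\partial\ln n_0$ and
$D_a=\partial/\partial\ln a$. We claim that
\begin{equation}
 Dp_k\ge\epsilon_0p_k,\qquad
 |D_ap_k|\le(2k+1)\frac{\ell}{\epsilon_0}\,Dp_k .
\label{eq:ind}
\end{equation}
Both hold for $k=0$. Suppose they hold for all $j\le k$. Differentiating
$p(n_j)=p_j$ and using Eq.~(\ref{eq:eps}), we find
\begin{align}
 D\ln n_j&=\frac{D\ln p_j}{\epsilon(n_j)}\ge\epsilon_0,\\
 |D_a\ln n_j|&\le\frac{|D_a\ln p_j|+\ell}{\epsilon(n_j)}
 \le(2j+2)\frac{\ell}{\epsilon_0}\,D\ln n_j .
\end{align}
The factor $\lambda^2w_k$ adds at most $\ell\le(\ell/\epsilon_0)D\ln n_j$ to
the second line. Every term in $p_{k+1}$ therefore obeys Eq.~(\ref{eq:ind})
with $k$ replaced by $k+1$, and so does their sum.

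Differentiating $p_{K+1}=b-b_c$ now gives
\begin{equation}
 \left|\frac{\partial\ln n_0}{\partial\ln a}\right|\le\frac1{\epsilon_0}
 \left[\,\left|\frac{\partial\ln(b-b_c)}{\partial\ln a}\right|
 +(2K+3)\,\ell\,\right].
\label{eq:bound}
\end{equation}
The first term is fixed by $b/b_c$, and $v^2/n_0\simeq2/\sin2\beta$ adds
another constant. Together with Eq.~(\ref{eq:K}), this establishes
Eq.~(\ref{eq:main}). The bound holds for any $z_k$, so the choice of $z$ made
above involves no cancellation.

\subsection{Radiative stability}
\label{subsec:rad}

The argument requires the copies in ${\cal A}_k$ to share the same $b_c$ to an
accuracy $p_k$, although $b_c$ is far larger. We now show that loops preserve
this.

The scalars $\bar S_i$ enter the action quadratically and can be integrated
out exactly. All dependence on $\bar m_k$ is then in the interaction
$\lambda^2\sum_kZ_k(P^2)|e_k\cdot n|^2$, where $P$ is the Euclidean momentum
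carried by $n$ and
\begin{equation}
 Z_k(P^2)=\frac{M^2}{P^2+M^2}-\frac{M^2}{P^2+M^2+\bar m_k^2},\qquad
 Z_k(0)=z_k .
\end{equation}
Without this interaction the copies are decoupled. There are three kinds of
correction.

\emph{Loops within one copy.} When no $Z_k$ carries loop momentum, its only
effect is the shift in Eq.~(\ref{eq:bi}), with $n$ replaced by its full
expectation value. Loops within a copy, at any order, change $b_c$ and the
function $p(n)$ identically in all condensing copies. They also add to
$\langle H_uH_d\rangle$ a common constant, of order $b_c/8\pi^2$ times a
logarithm. This constant would spoil a tower of ordinary quartic couplings.
Here it is present in the spectators too, and
\begin{equation}
 \sum_ie_{k,i}=0\qquad(k<K).
\end{equation}
It therefore drops out of every term except $k=K$, where it redefines $b$. The
form of Eq.~(\ref{eq:rec}) is unchanged.

\emph{Loops containing $Z_k$.} The kernel is bounded by $M^2/P^2$ and falls as
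$1/P^4$. By power counting, its corrections to mass parameters are of order
$M^2$ times loop factors and logarithms. At one loop the light doublet of copy
$i$ receives
\begin{equation}
 \delta m_i^2=\lambda^2\sum_ke_{k,i}^2\int\!\frac{d^4P}{(2\pi)^4}\,Z_k(P^2)
 \left[\frac{s}{P^2}+\frac{1-s}{P^2+m_A^2}\right],\qquad
 s=\frac{\sin^22\beta}{2}.
\end{equation}
Since the bracket is at most $1/P^2$,
\begin{equation}
 0\le\delta m_i^2\le\frac{\lambda^2M^2}{16\pi^2}
 \sum_ke_{k,i}^2\ln\frac1{1-z_k}
\label{eq:dM}
\end{equation}
for any $m_A$ and $\tilde m$. This restricts $M$ to about a TeV or less, but
places no limit on the superparticles.

\emph{Spectator masses.} The spurions $\hat m_k^2$ have dimension two, so their
effects also contain the heavy scale only through logarithms. At one loop,
$\langle H_uH_d\rangle=-\frac12\,\partial V_1/\partial b$, where
$V_1=\sum_\pm m_\pm^4[\ln(m_\pm^2/m_A^2)-\frac32]/16\pi^2$ and $m_\pm$ are the
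two doublet masses. Raising both $m_\pm^2$ from their critical values by
$x\le\hat m_k^2$ changes $\langle H_uH_d\rangle$ by
$-x\sin2\beta\,[\ln(m_A^2/x)+1]/16\pi^2$. The resulting shift in step $k$ of
the recursion is
\begin{equation}
 |\delta p_{k+1}|\lesssim\frac{\lambda^2\hat m_k^2}{32\pi^2}
 \left(\ln\frac{m_A^2}{\hat m_k^2}+1\right).
\label{eq:dspec}
\end{equation}
Keeping this below $p_{k+1}$, while satisfying Eq.~(\ref{eq:spec}), leaves a
range of one to two orders of magnitude for each $\hat m_k^2$. The spectator
masses must therefore decrease toward small $k$. This pattern is an input. It
is technically natural, since the permutations of ${\cal A}_k$ are restored
when the spurions with $j<k$ vanish.

\subsection{The number of copies}

With $N\sim4^K$, Eq.~(\ref{eq:K}) makes $N$ a power of $\tilde m/v$. In the
approximation $p(n)=\chi n$, we can show that no other pattern of singlet soft
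masses avoids a power law.

Any nonnegative soft mass matrix for $\bar S$ gives a quartic matrix $\Lambda$
on the condensing copies with $0\le\Lambda\le\lambda^2$. The suppression in our
copy is
\begin{equation}
 h(\chi)=\frac{p_0}{b-b_c}=\chi\sum_j\left[(\chi+\Lambda)^{-1}\right]_{1j}.
\end{equation}
This function has poles only in $[-\lambda^2,0]$, and $h(\infty)=1$. Suppose
the suppression is not accidental, meaning that $|h|\le1/G$ throughout an
interval $[\chi_0/2,\chi_0]$ with the same copies condensing. On the circle
$|\chi+\lambda^2/2|=\lambda^2/2+\chi_0/4$, the Cauchy-Schwarz inequality gives
$|h|\le\sqrt N(1+4\lambda^2/\chi_0)$. Apply the maximum principle to $\ln|h|$
outside the circle and the interval. Evaluating at infinity gives
\begin{equation}
 G^{\,\omega}\le\left[\sqrt N\,(1+4\lambda^2/\chi_0)\right]^{1-\omega},
\end{equation}
where $0<\omega<1$ is the harmonic measure of the interval and depends only on
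$\lambda^2/\chi_0$. Thus $G$ is at most a power of $N$.

Gravity limits $N$ through $M_*\lesssim M_{\rm Pl}/\sqrt N$~\cite{Dvali}. Our
examples are compatible with $M_*\approx10^{16}$~GeV, for which the $U(1)'$
$D$-term is about $(10^{10}~{\rm GeV})^2$. Much heavier squarks would require a
lower $M_*$.

\section{Models with Light and with Heavy Singlets}
\label{sec:points}

The vacuum does not depend on the overall size of $M$, but the Higgs boson mass
and couplings do. This gives two classes of models.

\subsection{Parameters at the weak scale}

At our sample points $p_k/b_c<0.07$ for $k\le K$, and we work to leading order
in this ratio. With $y_t=y\sin\beta$ and $t_0=y_t^2v^2/\tilde m^2$,
Eq.~(\ref{eq:rec}) becomes
\begin{equation}
 f(t_{k+1})=f(t_k)+r\,w_k\sum_{j\le k}c_jt_j,\qquad
 r=\frac{16\pi^2\lambda^2}{3y^4\tan^2\beta}.
\label{eq:rec2}
\end{equation}
For $k=K$ the left-hand side is replaced by $F=2(b/b_c-1)/\gamma$.

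\emph{Light singlets,} $M\ll m_h$. The fields $\bar S$ do not respond at
momenta of order $m_h$, so our copy retains its whole $F$-term quartic:
\begin{equation}
 m_h^2=\frac{3y_t^4v^2}{4\pi^2}f'(t_0)+\lambda^2v^2\sin^22\beta,\qquad
 \theta_S^2\lesssim\frac{\lambda^2v^2M^2\sin^22\beta}{m_h^4}.
\end{equation}
Here $\theta_S^2$ is the singlet fraction of the Higgs boson, assuming that no
$\bar m_k$ is close to $m_h$. All effects of the other copies on the Higgs boson
vanish as $M\to0$ at fixed $z_k$, while $\Delta$ stays the same. No light
partner cancels the top loop in our copy, so these models fall outside the
classification of Ref.~\cite{CS}.

\emph{Heavy singlets,} $M\gg m_h$. Now Eq.~(\ref{eq:quartic}) also governs
fluctuations. Our Higgs boson mixes mainly with the uniform mode of
${\cal C}_1$. In units of $3y_t^2\tilde m^2/4\pi^2$, the mass matrix of these
two states is
\begin{equation}
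 \begin{pmatrix} t_0f'(t_0)+rw_0t_0&0\\0&t_1f'(t_1)\end{pmatrix}
 +rw_1\begin{pmatrix} t_0&\sqrt{c_1t_0t_1}\\ \sqrt{c_1t_0t_1}&c_1t_1
 \end{pmatrix}.
\end{equation}
For our points the light state lies close to the null vector of the second
matrix, so its hidden fraction is $\theta_C^2\simeq t_0/c_1t_1$. The singlets
follow $\bar S=-(\lambda/M)(1-\sum_kz_ke_ke_k^T)\,n$, which corrects the kinetic
term. Up to terms of order $1/N_1$,
\begin{align}
 m_h^2&=\frac1{1+\theta_S^2}\left[\frac{3y_t^4v^2}{4\pi^2}f'(t_0)
 +\frac{z_0}{2}\lambda^2v^2\sin^22\beta\right],\\
 \theta_S^2&=\frac{\lambda^2v^2\sin^22\beta}{M^2}\,\frac{1+(1-z_0)^2}{2}.
\end{align}
In this class $z_0$ sets $m_h$. The coupling $\lambda$ can then be large, and
fewer copies are needed.

We choose $\mu^2=m_{\tilde l}^2=\delta$, so that $\tan\beta=\sqrt2$. The
leading-logarithm formula of Ref.~\cite{NPT} gives $L\approx3.4$. We use the
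less favorable value $L=5$ to allow for finite terms, and then $\gamma=0.2$.
For $y_t$ we take the standard model value near $\sqrt{m_t\tilde m}$. We set
$z_k=1$ for $k\ge1$, which means $\bar m_k\gg M$.

\subsection{Fine-tuning and particle spectrum}

Equation~(\ref{eq:rec2}) determines $t_0$ in terms of $F$ and $r$. Define
$\eta=\partial\ln t_0/\partial\ln F$ and
$\sigma=-\partial\ln t_0/\partial\ln r$, which follow by differentiating the
recursion term by term. Then
\begin{equation}
 d\ln v^2=\eta\,d\ln F-\sigma\,d\ln r+d\ln(\tilde m^2/y_t^2).
\end{equation}
Varying all parameters independently about the chosen point gives
\begin{align}
 \Delta_b&=\frac{\eta\,b}{b-b_c},&
 \Delta_{\tilde m^2}&=\frac{\Delta_b}{2}+\sigma-2\eta+\frac23,\nonumber\\
 \Delta_{\lambda^2}&=-\sigma,&
 \Delta_{\mu^2}=\Delta_{m_{\tilde l}^2}
 &=-\frac{3\Delta_b}{4}-\frac\sigma2+\eta+\frac16,
\end{align}
and $\Delta_{y^2}=\Delta_{\tilde m^2}+2\sigma-2$. The sensitivities to the $z_k$
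are all negative and sum to $-\sigma$, so those to $M^2$ and $\bar m_k^2$ are at
most $\sigma$ in magnitude. There is no dependence on $\hat m_k^2$ at this order.

Table~\ref{tab:points} gives one point with light singlets, A, and two with
heavy singlets, B and C. All $t_k$ are listed so that each step can be checked.
The tuning of mass parameters is $(23\sim27)\%$. If the low-energy $y^2$ is also
counted, the figures for A, B and C are $16\%$, $22\%$ and $12\%$. For
comparison, a tuning of $10\%$ at $2$~TeV becomes $0.4\%$ at $10$~TeV when
$\Delta\propto\tilde m^2$.

\begin{table}[t]
\centering\small
\begin{tabular}{|c|c|c|c|}\hline
 & A & B & C\\ \hline
 $\tilde m$ [TeV] & 2 & 2 & 10\\
 $M$ [GeV] & 10 & 1200 & 1500\\
 $y_t$ & 0.88 & 0.88 & 0.85\\
 $\lambda$ & 0.56 & 1.4 & 1.4\\
 $z_0$ & 1 & $1/3$ & 0.22\\
 $N_k\ (k\ge1)$ & $4^k$ & $8\cdot4^k$ & $8\cdot4^k$\\
 $K$ & 8 & 2 & 5\\
 $N$ & 65536 & 128 & 8192\\ \hline
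 $r$ & 6.117 & 38.23 & 43.92\\
 $10^3t_0$ & 5.861 & 5.861 & 0.2187\\
 $10^3t_1$ & 9.532 & 13.88 & 0.3480\\
 $10^3t_2$ & 13.80 & 96.07 & 1.375\\
 $10^3t_3$ & 20.10 & & 4.229\\
 $10^3t_4$ & 30.12 & & 14.98\\
 $10^3t_5$ & 46.88 & & 68.77\\
 $10^3t_6$ & 76.86 & & \\
 $10^3t_7$ & 135.9 & & \\
 $10^3t_8$ & 270.8 & & \\
 $b/b_c$ & 1.161 & 1.229 & 1.185\\
 $\eta$ & 0.483 & 0.700 & 0.550\\
 $\sigma$ & 2.31 & 1.83 & 3.00\\ \hline
 $\Delta_b$ & 3.5 & 3.8 & 3.5\\
 $\Delta_{\tilde m^2}$ & 3.8 & 3.0 & 4.3\\
 $\Delta_{\mu^2}$ & $-3.1$ & $-2.9$ & $-3.4$\\
 $\Delta_{y^2}$ & 6.4 & 4.6 & 8.3\\ \hline
 $\Delta^{-1}$ & $27\%$ & $27\%$ & $23\%$\\ \hline
\end{tabular}
\caption{Three sample points and the corresponding solutions of
Eq.~(\ref{eq:rec2}).}
\label{tab:points}
\end{table}

Point A lies within the range $\lambda\lesssim0.7$, $\tan\beta\gtrsim1.4$, which
was found in Ref.~\cite{NPT} to be perturbative up to the unification scale for
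Dirac gaugino models with enough vector-like matter. Points B and C are
effective theories, and each copy needs an ultraviolet completion below the
Landau pole of $\lambda$. One is provided by the extra $SU(2)$ of
Ref.~\cite{BDKT}, which allows $\lambda\approx1.5$ at $\tan\beta\approx1$ with
perturbativity up to the unification scale. We have not worked out its
combination with Dirac gauginos.

We can estimate the omitted loops from section~\ref{subsec:rad}, taking
$\hat m_k^2=3p_{k+1}$. At point A, Eq.~(\ref{eq:dM}) is negligible and
Eq.~(\ref{eq:dspec}) is below $2\%$ per step. At B and C, Eq.~(\ref{eq:dM})
changes the first step by at most about $40\%$, and Eq.~(\ref{eq:dspec}) changes
each step by at most about $15\%$. The sensitivities at these two points are
therefore uncertain by up to a factor of about two.

The spectrum is shown in Table~\ref{tab:spec}. The values of $m_h$ have the usual
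uncertainty of a few GeV. Higgs production is reduced by
$1-\theta_S^2-\theta_C^2$, and the invisible branching ratio is about
$\theta_C^2$. The signal strength is therefore above $0.99$ at A and about $0.94$
at B and C. These values are within two standard deviations of each of the
measurements $1.05\pm0.06$ and $1.00\pm0.06$~\cite{LHC}. Doubling all $N_k$ with
$k\ge1$ roughly halves $\theta_C^2$. Point A has, in place of these deviations,
weakly mixed singlet scalars with masses up to $M$.

\begin{table}[t]
\centering\small
\begin{tabular}{|c|c|c|c|}\hline
 & A & B & C\\ \hline
 $m_h$ [GeV] & 125 & 124 & 125\\
 top squarks [TeV] & 2 & 2 & 10\\
 Dirac gluino [TeV] & $\approx9$ & $\approx9$ & $\approx50$\\
 Higgsinos, left-handed sleptons [TeV] & 0.94 & 0.94 & 4.5\\
 $m_A$ [TeV] & 1.6 & 1.6 & 7.9\\ \hline
 $\theta_S^2$ & $<0.004$ & 0.026 & 0.019\\
 $\theta_C^2$ & $\approx0$ & 0.014 & 0.021\\ \hline
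\end{tabular}
\caption{Masses in our copy and mixing fractions of the Higgs boson.}
\label{tab:spec}
\end{table}

\section{Conclusions}
\label{sec:concl}

We have shown that the quadratic growth of fine-tuning with the squark mass can
be replaced by logarithmic growth in weakly coupled theories with a unique Higgs
vacuum. Three ingredients do this. A permutation symmetry gives all copies the
same critical value of $b$. Singlet soft masses let each group of condensing
copies bring the next group closer to that value. Spectator copies cancel the
loops through which the heavy scale would otherwise return.

Compared with Ref.~\cite{NPT}, a tuning near $20\%$ is retained with squarks
three to four times heavier under the same perturbativity condition. With a
larger singlet coupling they can be about fifteen times heavier. Light
Higgsinos are not needed, and with light singlets neither are appreciable
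deviations in the Higgs couplings.

The cost is considerable. The number of copies is large, and the mass parameters
$\mu$, $M$, $\bar m_k$ and $\hat m_k$ are technically natural inputs that we have
not derived from supergravity. As in other Dirac gaugino models, gauge coupling
unification is not automatic. The other copies must also be left unpopulated in
the early universe, and we have not constructed a cosmological history.

\end{document}
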